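\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

{\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}
 \newtheorem{lemma}{Lemma}
 \newtheorem{remark}{Remark}
}

\DeclareMathOperator{\re}{Re}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The mean number of divisors of practical numbers]
{A simpler proof of the asymptotic formula for the mean number of divisors of practical numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Weingartner's theorem that the sum of $\tau(n)$ over the
practical numbers $n\le x$ equals $\nu x(\log x)^\delta+O(x)$. It starts from the
prime number theorem and needs no sieve estimates or machine computation. The same
argument covers a larger family of sequences than was known, and it treats the
integers with dense divisors uniformly.
\end{abstract}

\maketitle

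\section{Introduction}

Let $\tau$ denote the divisor function. Weingartner \cite{MND} estimated its sum
over the rough, the dense and the practical numbers. The last of these estimates,
Theorem \ref{thmgen} below, proves an asymptotic formula conjectured by Margenstern
\cite{Mar}. Our aim is a simpler proof of that theorem. The estimates for rough and
dense numbers are obtained on the way.

We begin with rough numbers. Write $P^-(n)$ for the least prime factor of $n$, with
$P^-(1)=\infty$. As in \cite{MND}, let $\xi(u)$ vanish for $u<1$ and satisfy
\begin{equation}\label{xidef}
u\xi(u)=2+2\int_0^{u-1}\xi(w)\,dw\qquad(u\ge1).
\end{equation}

\begin{theorem}\label{thm1}
There are numbers $\kappa_y\ll1/\log y$ such that, for $x\ge1$, $y\ge2$ and
$u=\log x/\log y$,
$$
S(x,y):=\sum_{\substack{1<n\le x\\P^-(n)>y}}\tau(n)
=\frac{x}{\log y}\left\{\xi(u)+\kappa_yu-\frac{2y}{x}\one_{x\ge y}
+O\left(\frac1{\log y}\right)\right\}.
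$$
\end{theorem}

Letting $x\to\infty$ shows that
$\kappa_y=(\log y)^2\prod_{p\le y}(1-1/p)^2-e^{-2\gamma}$, so this is the estimate of
\cite[Thm.~1]{MND}, with the term $n=1$ left out. We shall not need the value of
$\kappa_y$.

Now let $\theta(n)\ge\max(2,n)$ be an arithmetic function. The set $\B=\B_\theta$
consists of $1$ and the integers $p_1^{e_1}\cdots p_k^{e_k}$, $p_1<\dots<p_k$, such that
$$
p_i\le\theta\bigl(p_1^{e_1}\cdots p_{i-1}^{e_{i-1}}\bigr)\qquad(1\le i\le k).
$$
Put
$$
\B(x)=\B\cap[1,x],\qquad T(x)=\sum_{n\in\B(x)}\tau(n).
$$
The choice $\theta(n)=nt$ gives the $t$-dense integers, in which each divisor greater
than $1$ is at most $t$ times the preceding one \cite{Ten86}. The choice
$\theta(n)=\sigma(n)+1$ gives the practical numbers \cite{Sier,Stew}.

The growth of $T(x)$ is governed by
\begin{equation}\label{gdef}
g(s)=1+\int_1^\infty\frac{\xi(u)}{(u+1)^{s+1}}\,du\qquad(\re s>1).
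\end{equation}
We will see that $g$ continues meromorphically to $\mathbb C$ and has just one zero
$\delta$ in $\re s\ge0$, with $1/2<\delta<1$. This is the exponent of \cite{MND}, where
it is computed to be $0.7136125\ldots$. We also take from \cite{MND} the function
$\lambda$ determined by
\begin{equation}\label{lambdadef}
\lambda(v)+\int_0^v\lambda(u)\,\xi\left(\frac{v-u}{u+1}\right)\frac{du}{u+1}=v
\qquad(v\ge0).
\end{equation}

\begin{theorem}\label{thm2}
Fix $A>0$ and $0\le a<1-\delta$. Suppose that $t\ge2$ and
\begin{equation}\label{hyp}
\theta(n)\ge\max(2,n),\qquad|\log\theta(n)-\log nt|\le A(\log nt)^a\qquad(n\ge1).
\end{equation}
Then, for $x\ge1$ and $v=\log x/\log t$,
$$
T(x)=x\alpha(\log t)\lambda(v)+O\bigl(x(\log t)^a\bigr),
$$
where $\alpha$ is independent of $x$ and $0<\alpha_0\le\alpha=1+O((\log t)^{a-1})$.
Here $\alpha_0$ and the implied constants depend only on $A$ and $a$. Moreover,
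\begin{equation}\label{lamapp}
\lambda(v)=\lambda_0(v+1)^\delta+O(1),\qquad
\lambda_0=\frac1{\delta(\delta-1)g'(\delta)}>0.
\end{equation}
\end{theorem}

With $\theta(n)=nt$ and $a=0$ we recover the uniform estimate for dense integers in
\cite[Thm.~2]{MND}. With $t=2$ we get the main result.

\begin{theorem}\label{thmgen}
Let $0\le a<1-\delta$ and suppose that
$\max(2,n)\le\theta(n)\ll n\exp((\log n)^a)$ for $n\ge1$. There is a constant
$\nu_\theta>0$ such that
$$
T(x)=\nu_\theta\,x(\log x)^\delta+O(x)\qquad(x\ge1).
$$
In particular, this holds for the practical numbers.
\end{theorem}

In \cite[Thm.~3]{MND} this is proved for $a<(1-\delta)/(2-\delta)=0.2226\ldots$. Our
range is $a<0.2863\ldots$.

We keep the framework of \cite{PDD,MND}, also used in \cite{TW}, in which the
factorization of Lemma \ref{funceq} leads to a convolution equation for $T(x)/x$. What
changes is the way this equation is derived and solved.

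\begin{itemize}
\item In \cite{MND}, Theorem \ref{thm1} rests on a refined sieve estimate involving
Buchstab's function. We get it directly from Chebyshev's identity, by integrating
\eqref{xidef} with an error term.
\item The zeros of $g$ are located in \cite{MND} by computer algebra, numerical contour
integration and tables of Buchstab's function. We use one inequality, \eqref{third},
which can be checked by hand. It keeps $g$ off the negative real axis along the boundary
of the right half-plane.
\item The constant in the convolution equation is never evaluated exactly, since the
pole of $g$ at $s=1$ cancels the corresponding term whatever its value. The upper bounds
from \cite{SPA,OMB} are therefore not needed. A short argument with Dirichlet series
replaces the lower bound from \cite{OMB}.
\item The only a priori bound we use is $T(x)\ll x\log 2x$. Thus the dense integers need
not be treated first, and one argument gives Theorems \ref{thm2} and \ref{thmgen}.
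\end{itemize}

Several of the devices have earlier sources. The passage from Chebyshev's identity to an
integral equation goes back to Wirsing \cite{Wir} and Hildebrand \cite{Hil}. Averaging
arguments like that of Lemma \ref{xilemma} are standard for delay equations. A formula
like \eqref{gform} serves to locate zeros in \cite{SPA}. Feeding a bound back into the
convolution equation is done in \cite{PDD}, and the differentiated identity in Lemma
\ref{unbounded} is modelled on \cite[Lemmas 1 and 2]{CFAE}.

The results we assume are Dirichlet's estimate $\sum_{m\le x}\tau(m)=x\log x+O(x)$,
Mertens' estimates, the prime number theorem in the form $\psi(x)=x+O(x/\log^2x)$, and
the Paley--Wiener theorem, which is stated in Section \ref{secdelta}. We do not recompute
the decimals of $\delta$ and $\lambda_0$, nor do we reprove the finer expansions of $\xi$
and $\lambda$ given in \cite{MND}. None of these is used below.

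\section{The function $\xi(u)$}

Throughout, let
$$
c=e^{-2\gamma}=0.31523\ldots,\qquad r(u)=\xi(u)-c(u+2),
$$
and let $\hat f(s)=\int_0^\infty f(z)e^{-sz}\,dz$ denote the Laplace transform.

\begin{lemma}\label{xilemma}
For $u>1$, $u\ne2$, we have $r(u)\ll2^{-u}$ and $r'(u)\ll2^{-u}$. Also,
\begin{equation}\label{third}
\int_1^\infty\frac{|r(u)|}{u+1}\,du<\frac13 .
\end{equation}
\end{lemma}

\begin{proof}
Put $q(u)=\xi(u)/(u+2)$ and let $Q_k$ be the interval $q([k,k+1])$. For integers $k\ge2$
and $k\le u\le k+1$, \eqref{xidef} gives
$$
u(u+2)q(u)=k(k+2)q(k)+\int_{k-1}^{u-1}2(w+2)q(w)\,dw .
$$
The weights on the right add up to $u(u+2)$, so $q(u)$ is a mean of values of $q$ on
$[k-1,k]$. Hence $Q_k\subset Q_{k-1}$. If $k\ge3$, then $q(k)$ carries at least $5/8$ of
the weight, so that $|Q_k|\le\frac38|Q_{k-1}|$.

On $[1,2]$ we have $u\xi(u)=2$, whence $Q_1=[1/4,2/3]$. On $[2,3]$ we have
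$u\xi(u)=2+4\log(u-1)$. Here $q\le1/3$, because $u(u+2)-6-12\log(u-1)$ is least at
$u=\sqrt7$, where it exceeds $2\sqrt7-5>0$. Thus $Q_2\subset[1/4,1/3]$, and $q$ tends to
a limit $c'$ with
\begin{equation}\label{qbound}
|q(u)-c'|\le\tfrac1{12}\left(\tfrac38\right)^{k-2}\qquad(u\ge k\ge2).
\end{equation}

By \eqref{xidef}, $-\hat\xi'(s)=2e^{-s}(1+\hat\xi(s))/s$ for $s>0$. Therefore
$$
1+\hat\xi(s)=\exp\left(2\int_s^\infty\frac{e^{-w}}{w}\,dw\right)
\sim\frac{e^{-2\gamma}}{s^2}\qquad(s\to0^+),
$$
which shows that $c'=c$. The bound for $r$ now follows from \eqref{qbound}, and the bound
for $r'$ from $ur'(u)=2r(u-1)-r(u)$, valid for $u>2$.

On $[2,3]$ we have $|q-c|\le c-1/4<1/15$. With \eqref{qbound} for $k\ge3$, we get
$$
\int_2^\infty\frac{|r(u)|}{u+1}\,du
\le\frac43\left(\frac1{15}+\frac1{20}\right)<0.16 .
$$
On $[1,2]$, the function $r(u)/(u+1)$ has the primitive
$P(u)=2\log\frac{u}{u+1}-c(u+\log(u+1))$ and changes sign only at
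$u_0=\sqrt{1+2/c}-1=1.710\ldots$. So this interval contributes
$2P(u_0)-P(1)-P(2)=0.159\ldots$, and \eqref{third} follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $L=\log y$. Assume $u\ge1$, as otherwise $S(x,y)=\xi(u)=0$ and $\kappa_yu$ is absorbed
by the error term. Let $\tau_y(n)$ be $\tau(n)$ if $P^-(n)>y$ and $0$ if not. Taking the
logarithmic derivative of $\prod_{p>y}(1-p^{-s})^{-2}$ gives Chebyshev's identity
\begin{equation}\label{cheb}
\sum_{n\le x}\tau_y(n)\log n=2\sum_{d\le x/y}\tau_y(d)\,\psi_y(x/d),
\end{equation}
where, by the prime number theorem,
$$
\psi_y(w):=\sum_{p^k\le w,\ p>y}\log p=w-y+O(w/\log^2w)\qquad(w\ge y).
$$
The right side of \eqref{cheb} is $\ll x\prod_{y<p\le x}(1-1/p)^{-2}\ll xu^2$, so
$S(x,y)\ll xu/L$ by partial summation.

We use this bound to evaluate both sides of \eqref{cheb}. The left side is
$S(x,y)\log x+O(xu/L)$. On the right, $d=1$ contributes $2x-2y+O(x/L^2)$. The terms with
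$d>1$ contribute
$$
2x\int_1^{x/y}\frac{S(w,y)}{w^2}\,dw
+O\Biggl(yS(x/y,y)+x\sum_{1<d\le x/y}\frac{\tau_y(d)}{d\log^2(x/d)}\Biggr).
$$
This error is $\ll xu/L$, since the range $2^j\le x/d<2^{j+1}$ adds $O(u/(Lj^2))$ to the
last sum. Put $\Delta(u)=Ly^{-u}S(y^u,y)-\xi(u)$, which vanishes for $u<1$. Dividing
\eqref{cheb} by $x$ and subtracting \eqref{xidef}, we obtain
\begin{equation}\label{Deq}
u\Delta(u)=2\int_0^{u-1}\Delta(w)\,dw-2y^{1-u}+O(u/L)\qquad(u\ge1).
\end{equation}

Let $I(u)=\int_0^u\Delta$ and $J(u)=\int_0^u|\Delta|$. By \eqref{Deq},
$(J/u^2)'\le2y^{1-u}+O(1/(Lu^2))$ almost everywhere, so $J(u)\ll u^2/L$. Then \eqref{Deq}
gives $\Delta(u)\ll u/L+y^{1-u}$, and hence $I(u)-I(u-1)\ll u/L$. We may thus rewrite
\eqref{Deq} as
\begin{equation}\label{Ieq}
u\Delta(u)=2I(u)-2y^{1-u}+O(u/L).
\end{equation}
It follows that $(I/u^2)'\ll y^{1-u}+1/(Lu^2)$. Integrating from $u$ to $\infty$, we find
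that $2I(u)=\kappa_yu^2+O(u/L)$ for some $\kappa_y$. Since $I(1)=0$, we have
$\kappa_y\ll1/L$. Finally, \eqref{Ieq} and $(u-1)y^{1-u}\le1/L$ yield
$$
\Delta(u)=\kappa_yu-2y^{1-u}+O(1/L),
$$
which is the theorem. \qed

\section{The constant $\delta$}\label{secdelta}

Substituting $\xi(u)=c(u+1)+c+r(u)$ in \eqref{gdef}, we get
\begin{equation}\label{gform}
2^sg(s)=2^s+\frac{2c}{s-1}+\frac cs+R(s),\qquad
R(s)=\int_1^\infty\frac{r(u)}{u+1}\left(\frac2{u+1}\right)^sdu .
\end{equation}
By Lemma \ref{xilemma}, $R$ is entire and $|R(s)|<1/3$ for $\re s\ge0$. Note also that
$c<1/3$.

\begin{lemma}\label{zeros}
In the half-plane $\re s\ge0$, the function $g$ has exactly one zero $\delta$. It
satisfies $1/2<\delta<1$ and $g'(\delta)<0$.
\end{lemma}

\begin{proof}
We claim that $g$ takes no value in $(-\infty,0]$ on the boundary of the region
$\re s>0$, $\varepsilon<|s|<1/\varepsilon$, if $\varepsilon$ is small. On the large arc
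$|g(s)-1|<1$, and on the small arc $g(s)=c/s+O(1)$. Now let $s=iw$ with $w$ real. If
$w^2\ge3/2$, then
$$
\left|\frac2{s-1}+\frac1s\right|^2=\frac{9w^2+1}{w^2(w^2+1)}\le4,
$$
so $|g(s)-1|<2c+1/3<1$. If $0<w^2\le3/2$, then $\re2^s\ge1-w^2/4>0$, while
$$
\re\bigl(2^sg(s)\bigr)>1-\frac{w^2}4-\frac2{3(1+w^2)}-\frac13
=w^2\left(\frac2{3(1+w^2)}-\frac14\right)>0 .
$$
This proves the claim.

By the argument principle, $g$ has as many zeros as poles in the region. The only pole is
the simple one at $s=1$, so there is one zero, and it is simple. The remaining assertions
follow from $\sqrt2\,g(1/2)>\sqrt2-2c-1/3>0$ and $g(s)\to-\infty$ as $s\to1^-$.
\end{proof}

For $z\ge0$ put $h(z)=\xi(e^z-1)$ and $\Lambda(z)=\lambda(e^z-1)$, and let $*$ denote
convolution on $[0,\infty)$. Then $g=1+\hat h$, and \eqref{lambdadef} reads
\begin{equation}\label{Lameq}
\Lambda+h*\Lambda=e^z-1 .
\end{equation}
To solve such equations we use the Paley--Wiener theorem \cite[Thm.~19.2]{Rud}: if $\Psi$
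is holomorphic for $\re s>0$ and
$\sup_{\sigma>0}\int_{\mathbb R}|\Psi(\sigma+iw)|^2\,dw<\infty$, then $\Psi$ is the
Laplace transform of a function in $L^2(0,\infty)$.

\begin{lemma}\label{solve}
Let $F$ be measurable and locally bounded on $[0,\infty)$, and put $E=F+h*F$. If
$|E(z)|\le Me^{bz}$ for $z\ge0$, where $0\le b\le1/2$, then
$$
F(z)=\mu e^{\delta z}+O(Me^{bz})
$$
with a constant $\mu\ll M$. Furthermore, $\Lambda(z)=\lambda_0e^{\delta z}+O(1)$, that is,
\eqref{lamapp} holds.
\end{lemma}

\begin{proof}
Integrating $R(s)$ by parts shows that $g(s)=1+O(1/|s|)$ for $\re s\ge-1$, $|s|\ge2$. By
Lemma \ref{zeros}, there is therefore an $\eta\in(0,1)$ such that $\delta$ is the only
zero of $g$ with $\re s\ge-\eta$. Let $C=1/g'(\delta)$. In this half-plane,
$1/g(s)-1-C/(s-\delta)$ is holomorphic and $\ll1/(1+|s|)$. By the Paley--Wiener theorem,
\begin{equation}\label{resolvent}
\frac1{g(s)}=1+\frac C{s-\delta}+\hat\ell(s),
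\end{equation}
where $e^{\eta z}\ell(z)\in L^2(0,\infty)$. In particular $\ell\in L^1(0,\infty)$.

Put $\varphi(z)=Ce^{\delta z}+\ell(z)$. Then $(1+\hat\varphi)(1+\hat h)=1$, so
$\varphi+h+\varphi*h=0$ almost everywhere. Hence $F=E+\varphi*E$, that is,
\begin{equation}\label{Fform}
F(z)=E(z)+C\int_0^ze^{\delta(z-w)}E(w)\,dw+(\ell*E)(z).
\end{equation}
As $b\le1/2<\delta$, extending the integral to infinity costs $O(Me^{bz})$. This gives the
first assertion, with $\mu=C\hat E(\delta)$.

Formula \eqref{Fform} does not require the bound on $E$. For $F=\Lambda$ and
$E(z)=e^z-1$, it gives
$$
\Lambda(z)=\left(1+\frac C{1-\delta}+\hat\ell(1)\right)e^z
+\frac{C}{\delta(\delta-1)}\,e^{\delta z}+O(1).
$$
The coefficient of $e^z$ vanishes by \eqref{resolvent}, since $g$ has a pole at $s=1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

\begin{lemma}\label{funceq}
Every positive integer has a unique representation $nd$ with $n\in\B$ and
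$P^-(d)>\theta(n)$. Consequently,
\begin{equation}\label{feq}
\sum_{m\le x}\tau(m)=T(x)+\sum_{n\in\B(x)}\tau(n)\,S(x/n,\theta(n)).
\end{equation}
\end{lemma}

\begin{proof}
List the prime powers exactly dividing the given integer in order of increasing primes.
Since $\theta(n)\ge n$, the conditions on $n$ and $d$ say precisely that $n$ is the
longest initial product that belongs to $\B$. In particular $(n,d)=1$, and \eqref{feq}
follows.
\end{proof}

The next lemma will provide the lower bound for $\alpha$.

\begin{lemma}\label{unbounded}
If $\theta(n)=\max(2,n)$, then $T(x)/x$ is unbounded.
\end{lemma}

\begin{proof}
For $s>1$, Lemma \ref{funceq} gives $\sum_{n\in\B}f_n(s)=1$, and differentiation gives
$\sum_{n\in\B}f_n(s)d_n(s)=0$, where
$$
f_n(s)=\frac{\tau(n)}{n^s}\prod_{p\le\theta(n)}\left(1-\frac1{p^s}\right)^2,\qquad
d_n(s)=2\sum_{p\le\theta(n)}\frac{\log p}{p^s-1}-\log n .
$$
We have $d_n(1)>0$, because $n^{n/2}\le n!<\prod_{p\le\theta(n)}p^{n/(p-1)}$. With Mertens'
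estimates, this shows that $f_n(1)d_n(1)\asymp\tau(n)/(n\log2n)$.

Let $s=1+1/(2\log N)$, with $N$ large. For $p\le N$ we have $p^s\le\sqrt e\,p$. Since
$2/\sqrt e>1$, there is an absolute constant $n_0$ such that $d_n(s)\ge0$ for
$n_0\le n\le N$. For $n>N$ we use $d_n(s)\ge-\log n$ and
$\prod_{p\le N}(1-p^{-s})\ll1/\log N$. Fatou's lemma now yields
\begin{equation}\label{fatou}
0<\sum_{n\in\B}\frac{\tau(n)}{n\log2n}
\ll\liminf_{N\to\infty}\sum_{n\in\B,\ n>N}\frac{\tau(n)\log n}{n^s\log^2N}.
\end{equation}
If $T(x)\ll x$, the right side is finite by partial summation, so the series on the left
converges. But $(\log n/\log N)^2n^{1-s}\ll1$, so the sum on the right is bounded by a
constant times a tail of that series. It then tends to $0$, contradicting \eqref{fatou}.
\end{proof}

From now on we assume \eqref{hyp} and write
$$
X=\log xt,\qquad Y=\log nt,\qquad D=|X/2-Y|,\qquad
K(V)=\frac1V\,\xi\left(\frac XV-1\right).
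$$
Let $z=\log(X/\log t)$, so that $e^z=v+1$, and put $G(z)=T(x)/x$. Since $K(V)=0$ for
$V>X/2$, a change of variables gives the exact formula
\begin{equation}\label{conv}
(h*G)(z)=\int_1^x\frac{T(w)}{w^2}K(\log wt)\,dw
=\sum_{n\in\B(x)}\frac{\tau(n)}n\int_0^\infty K(Y+j)e^{-j}\,dj .
\end{equation}
We compare this with the last sum in \eqref{feq}, term by term.

\begin{lemma}\label{compare}
There are numbers $\varepsilon_n\ll Y^{a-3}$, independent of $x$, such that for $x\ge n$,
$$
\frac nx\,S(x/n,\theta(n))=\int_0^\infty K(Y+j)e^{-j}\,dj+\varepsilon_nX
+O\left(Y^{a-2}+\frac{e^{-D/X^a}}X\right).
$$
\end{lemma}

\begin{proof}
Let $L=\log\theta(n)$, so that $|L-Y|\le AY^a$ and $L\asymp Y$. By Theorem \ref{thm1}, the
left side is
$$
\frac1L\,\xi\left(\frac{X-Y}L\right)+\frac{\kappa_{\theta(n)}X}{L^2}
+O\left(\frac1{Y^2}+\frac{e^{-(X-Y-L)}}Y\one_{X-Y\ge L}\right).
$$
We separate from $\xi$ its linear growth and its jump, writing
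\begin{equation}\label{split}
\frac1V\,\xi\left(\frac UV\right)=\frac{cU}{V^2}+\frac2V\one_{U\ge V}
+\frac1V\,\rho\left(\frac UV\right).
\end{equation}
By Lemma \ref{xilemma}, $\rho$ is continuous and piecewise $C^1$, and both $\rho(u)$ and
$(u+2)\rho'(u)$ are bounded for $u\ge-1$. Hence the last term of \eqref{split} has partial
derivatives $O(V^{-2})$ in the convex region $V>0$, $U\ge-V$.

Subtract the value of \eqref{split} at $(U,V)=(X-Y-j,Y+j)$, which is $K(Y+j)$, from its
value at $(X-Y,L)$. The difference is
$$
cX\left(\frac1{L^2}-\frac1{(Y+j)^2}\right)
+\frac2Y\bigl(\one_{X-Y\ge L}-\one_{j\le X/2-Y}\bigr)+O\left(\frac{j+Y^a}{Y^2}\right).
$$
We integrate this against $e^{-j}\,dj$ and put
$$
\varepsilon_n=\frac{\kappa_{\theta(n)}}{L^2}
+c\int_0^\infty\left(\frac1{L^2}-\frac1{(Y+j)^2}\right)e^{-j}\,dj\ll Y^{a-3}.
$$
The error that remains is $O(Y^{a-2}+Z/Y)$, where
$$
Z=\left|\one_{X-Y\ge L}-\int_0^\infty\one_{j\le X/2-Y}\,e^{-j}\,dj\right|
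+e^{-(X-Y-L)}\one_{X-Y\ge L}\le2 .
$$
If $D>AX^a$, then $X-Y-L=2(X/2-Y)+(Y-L)$ has the sign of $X/2-Y$ and modulus at least $D$,
so $Z\le2e^{-D}$. Thus $Z\ll e^{-D/X^a}$ in all cases. This suffices when $Y\ge X/4$. When
$Y<X/4$, it gives $Z\ll1/X$ and $Z/Y\ll Y^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let
$$
\beta=1-\sum_{n\in\B}\frac{\varepsilon_n\tau(n)}n=1+O\bigl((\log t)^{a-1}\bigr),
$$
where the estimate holds even if we sum absolute values over all $n\ge1$. Put
$$
F=G-\beta(\log t)\Lambda,\qquad E=F+h*F .
$$
By \eqref{Lameq}, $E=G+h*G-\beta\log x$. We divide \eqref{feq} by $x$ and insert
Dirichlet's estimate, Lemma \ref{compare} and \eqref{conv}. As
$(1-\beta)X=(1-\beta)\log x+O((\log t)^a)$, this gives
$$
E(z)\ll(\log t)^a
+\sum_{n\in\B(x)}\frac{\tau(n)}n\left(Y^{a-2}+\frac{e^{-D/X^a}}X\right)
+X\sum_{n\in\B,\ n>x}\frac{\tau(n)}nY^{a-3}.
$$

Suppose that $T(x)\le MxX^b$ for all $x\ge1$, where $0\le b\le1$. Let $m$ run through
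$\log t,\ 1+\log t,\ 2+\log t,\dots$. The sum of $\tau(n)/n$ over the $n\in\B$ with
$m\le Y<m+1$ is $\ll Mm^b$. Therefore
\begin{equation}\label{Ebound}
E(z)\ll(\log t)^a+M\Bigl(X^{a+b-1}+\sum_{m\le X}m^{a+b-2}\Bigr).
\end{equation}

We apply this twice. Trivially we may take $b=1$ and $M\ll1$. Since $a<1-\delta<1/2$, we
get
$$
E(z)\ll X^a(1+z)\ll(\log t)^ae^{z/2}.
$$
Lemma \ref{solve} then shows that
$G(z)\ll(\log t)e^{\delta z}=(\log t)^{1-\delta}X^\delta$. So we may take $b=\delta$ and
$M\ll(\log t)^{1-\delta}$. Since $a+\delta<1$, \eqref{Ebound} now gives
$E(z)\ll(\log t)^a$. By Lemma \ref{solve}, there is a $\mu\ll(\log t)^a$ such that
$$
F(z)=\mu e^{\delta z}+O\bigl((\log t)^a\bigr)
=\frac\mu{\lambda_0}\Lambda(z)+O\bigl((\log t)^a\bigr).
$$
This is the required estimate, with
$$
\alpha=\beta+\frac{\mu}{\lambda_0\log t}=1+O\bigl((\log t)^{a-1}\bigr).
$$

It remains to bound $\alpha$ from below. By what we have proved and \eqref{lamapp},
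\begin{equation}\label{final}
T(x)=\nu_\theta\,x(\log xt)^\delta+O(x\log t),\qquad
\nu_\theta:=\alpha\lambda_0(\log t)^{1-\delta}.
\end{equation}
This applies to $\theta_0(n)=\max(2,n)$, with $t=2$, and Lemma \ref{unbounded} shows that
$\nu_{\theta_0}>0$. Since $\B_{\theta_0}\subset\B_\theta$, we have
$\nu_\theta\ge\nu_{\theta_0}$, and so $\alpha\gg(\log t)^{\delta-1}$. We use this when $t$
is bounded, and $\alpha=1+O((\log t)^{a-1})$ when $t$ is large.
\end{proof}

\section{Proof of Theorem \ref{thmgen}}

The assumption on $\theta$ implies \eqref{hyp} with $t=2$ and a suitable $A$. The result
follows from \eqref{final}, since $\nu_\theta>0$ and
$(\log2x)^\delta=(\log x)^\delta+O(1)$. For the practical numbers we have
$\max(2,n)\le\sigma(n)+1\ll n\log2n$, so any $a\in(0,1-\delta)$ is admissible. \qed

\end{document}
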